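# A short proof of the graphon limit theorem for random minimum spanning trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hladký and Viswanathan extended Frieze's ζ(3) theorem to dense graph sequences that converge to a kernel. We give a short, self-contained proof of their theorem at full strength. It uses one differential inequality, one approximate martingale, and dominated convergence. In a separate section we prove their conjecture that regular kernels minimize the limit.

## 1. Introduction

### The theorem

Let $(\Omega,\mu)$ be a separable atomless probability space. A *kernel* is a bounded, symmetric, measurable function $U:\Omega^2\to[0,\infty)$. For bounded measurable $D$ on $\Omega^2$, put
$$T_Dg(x)=\int D(x,y)g(y)\,d\mu(y),\qquad \|D\|_\square=\sup_{A,B\subseteq\Omega}\Big|\int_{A\times B}D\Big|.$$

For symmetric $n\times n$ matrices $a=a^{(n)}$, write $a\to U$ for convergence in the cut distance. Thus there are partitions $(\Omega_v)_{v\in[n]}$ of $\Omega$ into sets of measure $1/n$ such that the step functions $U_n$, equal to $a_{uv}$ on $\Omega_u\times\Omega_v$, satisfy $\|U_n-U\|_\square\to0$.

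The branching process $\mathfrak X_U$ of [4] starts with one particle whose type has law $\mu$. The children of a particle of type $x$ form an independent Poisson process of intensity $U(x,y)\,d\mu(y)$. Let $|\mathfrak X_U|$ be the total number of particles. With $1/\infty=0$, define
$$\Upsilon(U)=\mathbf E\frac1{|\mathfrak X_U|},\qquad \kappa(W)=\int_0^\infty\Upsilon(tW)\,dt.$$

Let $H_n$ be a graph on $[n]$, where $n\to\infty$ along any sequence. Its edges have independent nonnegative lengths with distribution functions $F_e=F_{n,e}$, and we set $w_e=F_e'(0)$. For all other pairs $e$ put $F_e=0$ and $w_e=0$. Let $\partial S$ be the set of pairs with exactly one end in $S$, and write $w(\partial S)=\sum_{e\in\partial S}w_e$.

**Theorem 1** (Hladký and Viswanathan [9]). *Assume the following.*

- ***Decency.*** *For every $\varepsilon>0$ there is $\delta>0$ such that $|F_e(x)-w_ex|\le\varepsilon x$ for all large $n$, all $e$ and all $0<x\le\delta$.*
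- ***Robustness.*** *There is $\rho>0$ such that $w(\partial S)\ge\rho|S|(n-|S|)$ for all $n$ and all $S\subseteq[n]$.*
- ***Convergence.*** *$w\to W$ for a kernel $W$.*

*Then $0<\kappa(W)<\infty$, and the length $L_n$ of a minimum spanning tree of $H_n$ converges to $\kappa(W)$ in probability.*

### Previous work

Frieze [7] found the limit $\zeta(3)$ for complete graphs with uniform lengths, and Steele [13] weakened the assumptions on the lengths. Regular settings were treated by Frieze and McDiarmid [8] and by Beveridge, Frieze and McDiarmid [2].

The only proof of Theorem 1 that I know is the one in [9]. It writes $L_n$ as an integral of component counts, as we also do (see [1] for this standard identity). It then treats three ranges of lengths.

1. For short edges it quotes Lemma 4 of Bollobás, Borgs, Chayes and Riordan [3]. That lemma is proved by enumerating rooted trees, expanding in homomorphism densities, and applying the van den Berg–Kesten inequality. See [5] for extensions of that work.
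2. For intermediate edges it iterates a sprinkling lemma, proved with a random orientation and Chernoff bounds. This range also uses compactness of the space of graphons.
3. For long edges it proves a connectivity lemma.

Further lemmas on the monotonicity, decay and continuity of $\Upsilon$ and $\kappa$ control the resulting Riemann sums.

### What is new

The proof in Section 2 has two lemmas.

- **Lemma 2** bounds the expected number of components in all three ranges at once. Dominated convergence then applies. This removes the sprinkling, the connectivity lemma, the compactness argument, the Riemann sums, and all the lemmas about $\Upsilon$ and $\kappa$.
- **Lemma 3** is the consequence of [3] that [9] needs. We prove it directly, without counting trees. The generating function of the *limiting* branching process gives an approximate martingale on the *finite* graph, and the cut norm is applied to just that one function.

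Besides basic probability and integration, we use only Kruskal's algorithm and the Efron–Stein inequality [6, Theorem 3.1]. We need the latter in this form: if $Z$ is a function of independent Bernoulli$(p_e)$ variables, and changing one variable changes $Z$ by at most 1, then $\operatorname{Var}Z\le\sum_ep_e$.

Section 3, which is not needed for Theorem 1, proves the conjecture in [9, §4.2] and determines the case of equality. I know of no earlier proof of that conjecture.

## 2. The proof

Let $p$ be a symmetric $n\times n$ matrix of probabilities with zero diagonal. The random graph $G(p)$ on $[n]$ contains each pair $e$ independently with probability $p_e$. Write $c(G)$ for the number of components of $G$.

### 2.1. A uniform bound

The count in the next proof is the one behind Karger's contraction algorithm [10].

**Lemma 2.** *If $p(\partial S)\ge\gamma\ge 0$ whenever $\emptyset\ne S\subsetneq[n]$, then $\mathbf E\,c(G(p))-1\le ne^{-\gamma/2}$.*

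*Proof.* Let $\varphi(s)=\mathbf E\,c(G(sp))-1$ for $0\le s\le1$. The expected number of components is affine in each edge probability. The slope for $e$ is minus the probability that the ends of $e$ are not connected by the other edges. That event holds whenever the ends of $e$ lie in different components. Hence
$$-\varphi'(s)\ \ge\ \sum_ep_e\,\mathbf P\big(\text{the ends of $e$ lie in different components}\big)\ =\ \frac12\,\mathbf E\sum_Cp(\partial C),$$
where $C$ runs over the components of $G(sp)$. Unless the graph is connected, every term of the last sum is at least $\gamma$. So $-\varphi'\ge\gamma\varphi/2$. Since $\varphi(0)=n-1$, the lemma follows. ∎

### 2.2. The pointwise limit

We use two elementary inequalities:
$$\Big|\prod a_i-\prod b_i\Big|\le\sum|a_i-b_i|\qquad\text{for } a_i,b_i\in[0,1],\tag{1}$$
$$\|T_Dg\|_1\le2\|D\|_\square\qquad\text{for } g:\Omega\to[0,1].\tag{2}$$
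For (1), change one factor at a time. For (2), split $\Omega$ according to the sign of $T_Dg$ and write $g=\int_0^1\mathbf 1_{\{g>s\}}\,ds$.

The next proof combines the usual exploration of a component (see [11]) with the product martingale familiar from branching processes (see [12]).

**Lemma 3.** *Suppose that $p_{uv}\le M/n$ for a constant $M$, and that $np\to U$. Then $c(G(p))/n\to\Upsilon(U)$ in $L^2$.*

*Proof.* By Efron–Stein, $\operatorname{Var}c(G(p))\le Mn$, so it suffices to prove convergence of the means. Let $C$ be the component of a uniformly random vertex $o$, and let $N=|\mathfrak X_U|$. With $z^\infty=0$,
$$\frac{\mathbf E\,c(G(p))}n=\mathbf E\frac1{|C|}=\int_0^1\mathbf Ez^{|C|-1}\,dz,\qquad\Upsilon(U)=\int_0^1\mathbf Ez^{N-1}\,dz.$$
By bounded convergence, it is enough to fix $z\in(0,1)$ and show that $\mathbf Ez^{|C|}\to\mathbf Ez^N$.

*Step 1: an approximate fixed point.* Let $f(x)$ be the mean of $z^N$ when the first particle has type $x$. Its children form a Poisson process and have independent families, so
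$$f(x)=z\,\mathbf E\prod_{\text{children }y}f(y)=z\exp\big(-T_U(1-f)(x)\big).\tag{3}$$
Let $U_n$ be the step functions of $np$, on partitions $(\Omega_v)$ for which $\|U_n-U\|_\square\to0$. Put
$$f_v=n\int_{\Omega_v}f\,d\mu,\qquad \hat f_u=z\prod_{v}\big(1-p_{uv}(1-f_v)\big),\qquad\eta_u=|\hat f_u-f_u|.$$

Let $x\in\Omega_u$. Then $\sum_vp_{uv}(1-f_v)=T_{U_n}(1-f)(x)$. By (1) and the bound $|e^{-a}-(1-a)|\le a^2$ for $a\ge0$, the number $\hat f_u$ is within $M^2/n$ of $z\exp(-T_{U_n}(1-f)(x))$. Comparing with (3) gives
$$|\hat f_u-f(x)|\le M^2/n+|T_{U_n-U}(1-f)(x)|.$$
Integrating over $x$ and using (2), we obtain
$$\bar\eta:=\frac1n\sum_u\eta_u\ \le\ \frac{M^2}n+2\|U_n-U\|_\square\ \longrightarrow\ 0.$$

*Step 2: an approximate martingale.* Explore $C$ as follows. At first only $o$ is *reached*, and it is *active*. In each step, take the least active vertex $u$ and reveal its edges to the unreached vertices. The neighbours found become reached and active, and $u$ ceases to be active. If no vertex is active, do nothing. No pair is examined twice.

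Let $R_j$ and $A_j$ be the sets of reached and active vertices after $j$ steps, and put
$$Z_j=z^{|R_j\setminus A_j|}\prod_{v\in A_j}f_v.$$
Suppose that step $j$ processes $u$. It replaces the factor $f_u$ by $z\prod_{v\text{ new}}f_v$, whose conditional mean given the past is
$$z\prod_{v\notin R_{j-1}}\big(1-p_{uv}(1-f_v)\big).$$
By (1), this is within $M|R_{j-1}|/n$ of $\hat f_u$. The other factors of $Z_{j-1}$ lie in $[0,1]$, so
$$\big|\mathbf E[Z_j-Z_{j-1}\mid\text{past}]\big|\le\eta_u+M|R_{j-1}|/n.$$

Fix $r$. The vertices processed in the first $r$ steps are distinct elements of $R_r$. A given vertex $v$ equals $o$ with probability $1/n$, and each step finds it with probability at most $M/n$. Thus $\mathbf P(v\in R_r)\le(1+rM)/n$, and summing over $j\le r$ gives
$$|\mathbf EZ_r-\mathbf EZ_0|\ \le\ \mathbf E\sum_{v\in R_r}\Big(\eta_v+\frac{rM}n\Big)\ \le\ (1+rM)\Big(\bar\eta+\frac{rM}n\Big)\ \longrightarrow\ 0.$$

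Now $\mathbf EZ_0=\int f\,d\mu=\mathbf Ez^N$. If $A_r=\emptyset$ then $Z_r=z^{|C|}$, and otherwise both numbers lie in $[0,z^r]$. Hence $\limsup_n|\mathbf Ez^{|C|}-\mathbf Ez^N|\le z^r$. Let $r\to\infty$. ∎

### 2.3. Proof of Theorem 1

The graph $H_n$ is connected by robustness. Let $H_n(x)$ be its spanning subgraph of edges of length at most $x$. This is $G(p)$ with $p_e=F_e(x)$. Kruskal's algorithm selects exactly $c(H_n(x))-1$ edges longer than $x$. Integrating over $x=t/n$ gives
$$L_n=\int_0^\infty Y_n(t)\,dt,\qquad\text{where}\quad Y_n(t)=\frac{c(H_n(t/n))-1}n.$$

*Domination.* Take $\delta$ from decency with $\varepsilon=\rho/2$, and let $n$ be large. For $0<x\le\delta$ and $\emptyset\ne S\subsetneq[n]$, robustness gives
$$\sum_{e\in\partial S}F_e(x)\ \ge\ \frac{\rho x}2|S|(n-|S|)\ \ge\ \frac{\rho nx}4.$$
So by Lemma 2,
$$\mathbf EY_n(t)\le e^{-\rho t/8}\qquad\text{for }0<t\le\delta n.\tag{4}$$
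In particular, $H_n(\delta)$ is disconnected with probability at most $n\,\mathbf EY_n(\delta n)\le ne^{-\rho\delta n/8}$. Put $\tilde Y_n(t)=Y_n(t)\mathbf 1_{\{t\le\delta n\}}$. Then $L_n=\int_0^\infty\tilde Y_n(t)\,dt$ with probability tending to 1.

*Pointwise convergence.* Fix $t>0$. Decency gives $w_e\le1/\delta+\rho/2$ and $\max_e|nF_e(t/n)-tw_e|\to0$. So the matrices $(nF_e(t/n))_e$ are uniformly bounded and converge to $tW$. By Lemma 3,
$$\mathbf E|\tilde Y_n(t)-\Upsilon(tW)|\to0.\tag{5}$$

*Conclusion.* By (4) and (5), $\Upsilon(tW)\le e^{-\rho t/8}$. Also $\Upsilon(tW)\ge\mathbf P(|\mathfrak X_{tW}|=1)\ge e^{-t\|W\|_\infty}$. Hence $0<\kappa(W)\le8/\rho$. Finally,
$$\mathbf E\Big|\int_0^\infty\tilde Y_n(t)\,dt-\kappa(W)\Big|\ \le\ \int_0^\infty\mathbf E|\tilde Y_n(t)-\Upsilon(tW)|\,dt\ \longrightarrow\ 0$$
by (5) and dominated convergence, since the integrand is at most $2e^{-\rho t/8}$. Therefore $L_n\to\kappa(W)$ in probability. ∎

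**Remark.** For lengths uniform on $[0,1]$, the same proof works if robustness is weakened to edge-connectivity at least $an$ for a fixed $a>0$. Lemma 2 then gives (4) with $e^{-at/2}$ and $\delta=1$. This covers the example of two cliques joined by $n\log n$ edges, which [9] mentions as lying outside its hypotheses.

## 3. A by-product: regular kernels minimize κ

The inequality below was conjectured in [9, §4.2].

**Theorem 4.** *If $W$ is a kernel with $\|W\|_1=1$, then $\kappa(W)\ge\zeta(3)$. Equality holds if and only if $T_W1=1$ almost everywhere.*

We turn equation (3) into a variational formula for $\Upsilon$. Let $g(a)=(1-a)(1-\log(1-a))$ on $[0,1]$, with $g(1)=0$. Then $g'(a)=\log(1-a)$. For $h\ge0$ and measurable $s:\Omega\to[0,1]$, define
$$\Psi^U_h(s)=\int\big(g(s)-h(1-s)\big)\,d\mu-\frac12\iint U(x,y)\big(1-s(x)s(y)\big)\,d\mu(x)\,d\mu(y).$$
Let $m_U(h)=\sup_s\Psi_h^U(s)$. This is a 1-Lipschitz function of $h$.

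**Lemma 5.** *Let $U$ be a kernel.*

*(a) If $\sigma:\Omega\to(0,1)$ satisfies $1-\sigma=e^{-h-T_U\sigma}$, then $\sigma$ maximizes $\Psi^U_h$.*

*(b) $\Upsilon(U)=m_U(0)$.*

*Proof.* (a) The function $\theta(a)=(-\log(1-a)-h)/a$ is increasing on $(0,1)$. The hypothesis says that $T_U\sigma=\sigma\,\theta(\sigma)$. By the AM–GM inequality, as in the Schur test,
$$2s(x)s(y)\le s(x)^2\frac{\sigma(y)}{\sigma(x)}+s(y)^2\frac{\sigma(x)}{\sigma(y)}.$$
Since $U$ is symmetric, it follows that
$$\Psi_h^U(s)\le\int\Big(g(s)-h(1-s)+\tfrac12s^2\theta(\sigma)\Big)d\mu-\tfrac12\|U\|_1,$$
with equality for $s=\sigma$. At each point, the derivative of the integrand with respect to the value $s\in(0,1)$ is $s\,(\theta(\sigma)-\theta(s))$. So the integrand is largest at $s=\sigma$.

(b) For $h>0$, let $\sigma_h=1-f$, where $f$ is the generating function in (3) with $z=e^{-h}$. By (a), $\sigma_h$ maximizes $\Psi^U_h$. Hence for all $h'\ge0$,
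$$m_U(h')\ge\Psi^U_{h'}(\sigma_h)=m_U(h)-(h'-h)\,\mathbf Ee^{-h|\mathfrak X_U|}.$$
So $m_U'(h)=-\mathbf Ee^{-h|\mathfrak X_U|}$ wherever $m_U$ is differentiable.

Also $0\le m_U(h)\le e^{-h}$. The lower bound comes from $s=1$, and the upper bound from $\max_a\,[g(a)-h(1-a)]=e^{-h}$. As $m_U$ is Lipschitz, we may integrate its derivative:
$$m_U(0)=\int_0^\infty\mathbf Ee^{-h|\mathfrak X_U|}\,dh=\Upsilon(U).\qquad∎$$

*Proof of Theorem 4.* For the constant kernel $t$, the maximizer $\sigma_h$ is a constant function. Since $\|W\|_1=1$, the functionals $\Psi_h^{tW}$ and $\Psi_h^t$ agree on constant functions. So $m_{tW}(h)\ge m_t(h)$ for $h>0$, and letting $h\downarrow0$ gives
$$\Upsilon(tW)\ge\Upsilon(t)\qquad\text{for all }t>0.$$
Thus $\kappa(W)\ge\kappa(1)$. Theorem 1 for $K_n$ with uniform lengths, together with Frieze's theorem, gives $\kappa(1)=\zeta(3)$.

If $T_W1=1$ almost everywhere, each particle of $\mathfrak X_{tW}$ has a Poisson$(t)$ number of children, whatever its type. Then $\Upsilon(tW)=\Upsilon(t)$ for all $t$, and equality holds.

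Conversely, equality forces $\Upsilon(tW)=\Upsilon(t)$ for some $t>1$. Let $\sigma\in(0,1)$ be the number with $1-\sigma=e^{-t\sigma}$. By Lemma 5,
$$\Psi_0^{tW}(\sigma)=\Psi_0^t(\sigma)=\Upsilon(t)=\Upsilon(tW)=m_{tW}(0).$$
So the constant $\sigma$ maximizes $\Psi_0^{tW}$, and the derivative at $\sigma$ vanishes in every bounded direction. This says that $\log(1-\sigma)+t\sigma\,T_W1=0$ almost everywhere, that is, $T_W1=1$ almost everywhere. ∎
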